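\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.15in]{geometry}

\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\slc}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Projective structures with prescribed exponents]{Monodromy of meromorphic projective structures\\ with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the framed representations that arise from meromorphic projective structures with poles of orders at least three, when the residue at each pole is prescribed. On a surface of negative Euler characteristic, a non-degenerate framed representation is realized with any compatible residues, subject to a Fuchs inequality in the reducible case and to two explicit exceptions, on the one-holed torus and on the pair of pants. This refines a theorem of Gupta and Mj. We also allow additional regular singularities, and list all exceptional representations in that setting.
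\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{P}_g(\mathfrak{n})$ be the space of marked meromorphic projective structures of genus $g$ whose poles have orders $\mathfrak{n}=(n_1,\ldots,n_k)$, with $k\geq 1$ and all $n_i\geq 3$. Such a structure has two basic invariants:
\begin{itemize}
\item its \emph{framed monodromy} $\hr$, which consists of a representation into $\pslc$ and the asymptotic values of the developing map at the poles, and
\item its \emph{exponents} $\theta=(\theta_i)$, one for each pole of even order. Here $\theta_i\in\C$ is the residue of $\sqrt{q}$, where $-q/2$ is the Schwarzian derivative of the developing map.
\end{itemize}
Precise definitions are given in \S2.

Allegretti and Bridgeland proved that $\hr$ is always non-degenerate \cite[Theorem 6.1]{AB}. Gupta and Mj \cite{GM2} proved that every non-degenerate $\hr$ occurs, in analogy with the theorem of Gallo, Kapovich and Marden \cite{GKM}. Regular singularities were then treated in \cite{Gup,FaG,Nas}, and Ghosh and Gupta \cite{GG} found the image of the monodromy map for poles of arbitrary orders.

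These results leave the exponents free, and $\hr$ determines them only modulo integers. S\'erandour \cite{Ser} showed that the monodromy map with \emph{fixed} exponents is a local biholomorphism. He mentions the problem of finding the image, and notes that the known answers are for variable residues. For branch points on a closed surface the corresponding problem was solved by Le Fils \cite{LF1}.

There are two necessary conditions on $\theta$ (see \S2.3). It must be \emph{compatible} with the formal monodromy of a lift of $\hr$ to $\slc$. If $\hr$ is reducible, it must also satisfy the Fuchs inequality
\[
\sum_i \eps_i\theta_i\ \geq\ 2g-2+\frac12\sum_i n_i ,
\]
where the signs $\eps_i$ are determined by $\hr$. We call $\theta$ \emph{admissible} if these conditions hold. We prove:

\begin{thm}\label{thm1}
Suppose that $2-2g-k<0$. There is a structure in $\mathcal{P}_g(\mathfrak{n})$ with framed monodromy $\hr$ and exponents $\theta$ if and only if $\hr$ is non-degenerate, $\theta$ is admissible, and neither of the following holds.
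\begin{itemize}
\item[(a)] $g=1$, $\mathfrak{n}=(4)$, $\theta=\pm1$, and $\hr$ is obtained from a hexagon with vertex values $a,b,c,a,b,c$ by gluing two pairs of opposite sides.
\item[(b)] $g=0$, $\mathfrak{n}=(4,4,4)$, $\theta_1^2+\theta_2^2+\theta_3^2<17$, and the asymptotic values at every lift of every pole run through one fixed cycle $a,b,c$.
\end{itemize}
\end{thm}

The proof is an induction that applies to every surface with at least one irregular pole:

\begin{thm}\label{thm2}
Consider projective structures of any genus, with at least one pole of order greater than two and any number of regular singularities. Let $\hr$ be a non-degenerate framed representation (in the sense of \S2.1) with non-trivial monodromy around each regular singularity. The exponents of any structure with framed monodromy $\hr$ are admissible. Conversely, every admissible tuple of regular and irregular exponents occurs if and only if $\hr$ is not one of the exceptional representations of Definition \ref{exc}.
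\end{thm}

Exceptional representations exist on just nine surfaces. There are none in genus at least two, and none with four or more poles. We find the exact set of missing exponents only on the two surfaces that appear in Theorem \ref{thm1}. The non-degeneracy assumed in Theorem \ref{thm2} is necessary unless some regular exponent lies in $\frac12+\Z$, or the developing map is $e^z$ (see the Remark in \S2.2). We do not treat the remaining dihedral case, apparent singularities, or structures with no irregular pole.

The construction in \cite{GM2} grafts along one ideal triangulation, and the exponents it can reach lie in a translate of a cone. To reach all of them, we cut the surface along arcs whose effects on the exponents cancel, realize the pieces by induction, and glue. The main work is to find such a cut with non-degenerate pieces; the exceptional representations are what remains when the search fails.

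Several ingredients are adapted from earlier work. The lunes are those of \cite{GM1,GM2}, and Lemma \ref{decomp} is a variant of \cite[Theorem 9.1]{AB}. The description of a pole by logarithmic ends, and the tilings in \S4.2, go back to Nevanlinna \cite{Nev}. Exception (a) is caused by an involution, as are Le Fils' pentagon representations \cite{LF2}. The exceptions of genus zero should be compared with the algebraic solutions of pull-back type classified by Diarra and Loray \cite{DL}, although we do not use that classification.

\section{Preliminaries}

\subsection{Marked bordered surfaces and framed representations}

Let $S$ be a compact connected oriented surface of genus $g$ with $k\geq1$ boundary components, from which $p\geq0$ punctures are removed. Put $\chi=2-2g-k-p$. Each boundary component $B$ carries $m_B\geq1$ \emph{marked points}, which divide it into \emph{boundary arcs}; it will correspond to a pole of order $m_B+2$. Punctures are not counted as marked points. We write $m=\sum m_B$, and call $(m_{B_1},\ldots,m_{B_k};p)$ the \emph{type} of $S$, omitting $p$ if it is zero. We call $B$ \emph{even} or \emph{odd} according to the parity of $m_B$. The marked points of an even component are labelled alternately \emph{positive} and \emph{negative}.

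A \emph{framed representation} \cite{FG} is a pair $\hr=(\rho,\beta)$, taken up to conjugation. Here $\rho:\pi_1(S)\to\pslc$ is a representation, and $\beta$ equivariantly assigns a \emph{value} in $\cp$ to each lift of a marked point or puncture. We always assume that the monodromy around each puncture is non-trivial. The marked points on a lift of $B$ are numbered $x_i$, $i\in\Z$, following the boundary orientation, and the same letters denote their values.

An arc between marked points is \emph{good} if the ends of a lift have distinct values, and \emph{bad} otherwise. We say that $\hr$ is \emph{non-degenerate} if all boundary arcs are good and the lifts of marked points take at least three values. For $p=0$ this is the definition in \cite{AB}; for $p>0$ it is stronger, since we ignore the values of the punctures. If $S$ is cut along arcs, each piece inherits a framed representation, and we apply these adjectives to the pieces too.

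A non-degenerate $\hr$ is \emph{reducible} if $\rho$ fixes a point $c\in\cp$ which is the value of one end of every boundary arc. Then $c$ is unique and all boundary components are even. For a boundary component or puncture $P$, we put $\eps_P=-1$ if its positive marked points (or the puncture itself) have value $c$, and $\eps_P=1$ otherwise.

We call $\hr$ \emph{cyclic} if there are distinct points $a,b,c$ such that the values along every lift of every boundary component read $\ldots,a,b,c,a,b,c,\ldots$. Then $\rho$ takes values in the group $\Z/3$ permuting these points cyclically, and the monodromy along $B$ is $m_B \bmod 3$.

\begin{defn}\label{exc}
The \emph{exceptional} framed representations are the following.
\begin{itemize}
\item[(E1)] The cyclic hexagon; and the annulus of type $(2,2)$ and one-holed torus of type $(2)$ obtained from it by gluing one or two pairs of opposite sides, using any M\"obius maps that match the values.
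\item[(E2)] The twice-punctured bigon, where the two standard generators have the same monodromy $\gamma$, with $\gamma^2\neq1$, and $x_{i+1}=\gamma x_i\neq x_i$ for all $i$.
\item[(E3)] The cyclic ones of genus zero and type $(2,1)$, $(4,2)$, $(2,2,2)$, $(4;1)$ or $(2,2;1)$.
\end{itemize}
\end{defn}

A gluing map in (E1) exchanges two values, so it is an involution. For the annulus, name the vertices of the hexagon $x_0,x_1,x_2,y_0,y_1,y_2$, the glued sides being $x_2y_0$ and $y_2x_0$. If $M$ is the gluing map, then the two boundary sequences satisfy
\begin{equation}\label{ann}
x_i=y_i,\qquad x_{i+2}=Mx_i,\qquad M^2=1,\qquad x_0\neq x_2 .
\end{equation}
Conversely, \eqref{ann} characterizes this annulus. It is reducible when $x_1=x_3$. All other exceptional representations are irreducible.

\subsection{Meromorphic projective structures and their exponents}

Let $f$ be the developing map of a meromorphic projective structure, and put $q=-2\{f,\zeta\}$ in a local coordinate $\zeta$. Then $f$ is a ratio of solutions of $y''=\frac14 qy$.

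At a pole of order $m_B+2\geq3$, the marked points are the $m_B$ directions in which $\int\sqrt q$ is asymptotically real. We use the following classical fact (see \cite{Sib} and \cite[\S5]{AB}). For each such direction $x_j$ there is a solution $Y_j\sim q^{-1/4}\exp(\pm\frac12\int\sqrt q)$ that decays along $x_j$, and this asymptotic formula holds in closed subsectors of the sector of opening $6\pi/m_B$ centred on $x_j$. The value of $x_j$ is the limit of $f$ in that direction. If the ends of a boundary arc are normalized to have values $0$ and $\infty$, then $f$ is a ratio of consecutive $Y_j$'s. Hence
\begin{equation}\label{asym}
\log f=\int\!\sqrt q+\mathrm{const}+o(1)
\end{equation}
in closed subsectors of the sector of opening $4\pi/m_B$ centred on that arc.

For $B$ even, the \emph{exponent} $\theta_B$ is the residue of the branch of $\sqrt q\,d\zeta$ for which $\Re\int\sqrt q\to-\infty$ in the positive directions. Adding $O(\zeta^{-2})$ to $q$ does not change it, so it is independent of the coordinate. Reversing the signs on $B$ replaces $\theta_B$ by $-\theta_B$, and we do so whenever convenient.

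A puncture $P$ is a regular singularity, with a chosen fixed point of its monodromy as its value. Normalize this value to be $0$. In a suitable coordinate, either $f=\zeta^{\theta}$ with $\theta\notin\Z$, or the monodromy is parabolic and $1/f=\zeta^{-\theta}+\log\zeta$ with $\theta\in\N$. We put $\theta_P=\theta$. In the first case, choosing the other fixed point changes the sign of $\theta_P$.

\medskip
\textit{Remark.} By \eqref{asym}, boundary arcs are always good. Suppose that the marked points take only the values $0,\infty$, and that no $\theta_P$ lies in $\frac12+\Z$. Then $(df/f)^2$ is a quadratic differential without zeros, with poles of order $m_B+2$ at each $B$ and of order two at the punctures. Its degree is $4g-4$, so $S$ is an unpunctured bigon.

\subsection{Admissible exponents}

Let $\tilde\rho$ be a lift of $\rho$ to $\slc$, and orient each peripheral loop $\delta_P$ as part of the boundary. For a puncture, let $\mu_P$ be the eigenvalue of $\tilde\rho(\delta_P)$ on the line given by its value. For an even component $B$ with $x_0$ positive, choose vectors $v_j$ spanning the lines $x_j$ with $\det(v_j,v_{j+1})=1$ for all $j$. Define $\mu_B$ by $\tilde\rho(\delta_B)v_0=\mu_Bv_{m_B}$.

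\begin{defn}
A tuple $\theta=(\theta_P)$, indexed by the punctures and even components, is \emph{compatible} with $\hr$ if $\mu_P=-e^{\pi i\theta_P}$ for all $P$ and some lift $\tilde\rho$, and $\theta_P\geq0$ at parabolic punctures. It is \emph{admissible} if, in addition, either $\hr$ is irreducible or
\[
N(\theta):=\frac12\Big(\sum_P\eps_P\theta_P-\frac m2+\chi\Big)\geq0 .
\]
\end{defn}

\begin{lem}\label{nec}
The exponents of a structure are compatible with its framed monodromy. If the latter is reducible, then $N(\theta)\in\N$.
\end{lem}

\begin{proof}
A square root of the canonical bundle of the compact Riemann surface makes the solutions into an $\slc$-local system, and so gives a lift $\tilde\rho$. Write $f=y_1/y_2$ and identify $v\in\C^2$ with the solution $\det((y_1,y_2),v)$. Then $Y_j$ spans the line $x_j$. Normalize the $Y_{2j}$ by continuing one formal solution around the pole; its power factor is $\zeta^{(m_B+2)/4+\theta_B/2}$. Then $\tilde\rho(\delta_B)Y_0=(-1)^{m_B/2+1}e^{\pi i\theta_B}Y_{m_B}$. Also $Y_{2j+2}-Y_{2j}$ is a multiple of $Y_{2j+1}$, so we may take $v_{2j}=(-1)^jY_{2j}$. Thus $\mu_B=-e^{\pi i\theta_B}$. At a puncture, use the solution $\zeta^{(1+\theta_P)/2}(1+\cdots)$.

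In the reducible case put $c=\infty$. The monodromy is affine, so $(f''/f')\,d\zeta$ defines a connection on the canonical bundle. By \eqref{asym} it is meromorphic at $B$, with residue $\eps_B\theta_B-m_B/2-1$. Its residue is $\eps_P\theta_P-1$ at a puncture, and $-2$ at a pole of $f$. The residues add up to $2g-2$, so $N(\theta)$ is the number of poles of $f$.
\end{proof}

From now on we fix the exponents at the punctures, subject only to $e^{2\pi i\theta_P}=\mu_P^2$ and to $\theta_P\geq0$ in the parabolic case. Thus $\theta$ becomes a vector $\sum\theta_Be_B$ indexed by the even components. Let $E=E(S)$ be the set of compatible vectors, and let $R=R(S)\subset E$ be the set of those realized with framed monodromy $\hr$. A change of lift multiplies the peripheral elements by arbitrary signs with product $1$. Hence $E$ is a coset of the lattice $\Lambda$ that consists of all integer vectors if $S$ has an odd component, and of the integer vectors with even sum otherwise.

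\subsection{Polygonal structures and grafting}

A \emph{lune} of angle $\vartheta\in[0,\infty]$ is the strip $0\leq\Im z\leq\vartheta$ with developing map $e^z$. A \emph{polygonal structure} on $S$ is a projective structure on the complement of the marked points, with regular singularities at the punctures, such that:
\begin{itemize}
\item each boundary arc develops homeomorphically onto a circular arc with distinct ends;
\item each marked point has a neighbourhood, its \emph{corner}, which $\log f$ maps homeomorphically onto the part of a left half-plane between two disjoint lifts of circular arcs ending at $0$. Here $f$ is normalized to tend to $0$ at the marked point.
\end{itemize}

For each boundary arc $I$ choose a function $z_I$, the logarithm of a M\"obius transform of $f$, which is real on $I$ and decreases from $+\infty$ to $-\infty$ along it. Near $I$ the surface lies in $\Im z_I\leq0$. Suppose that $I$ ends and $I'$ begins at $v$. Continuing both functions over the corner gives
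\begin{equation}\label{corner}
z_I+z_{I'}=-2\pi i\,\alpha_v+h_v(e^{z_I}),
\end{equation}
where $h_v$ is holomorphic near $0$ and $h_v(0)=0$. This defines $\alpha_v\in\C$. The angle at $v$ is $2\pi\Re\alpha_v$.

Define the \emph{weight} $w(v)$ of a marked point to be $\pm e_B$, according to its sign, if it lies on an even component $B$, and $0$ otherwise. The weight of an arc is the sum of the weights of its ends.

\begin{prop}\label{poly}
Attaching an infinite lune to each boundary arc of a polygonal structure gives a meromorphic projective structure with poles of orders $m_B+2$, the same framed monodromy, and exponents $\theta=\sum_v\alpha_vw(v)$. Every meromorphic projective structure on $S$ arises in this way.
\end{prop}

\begin{proof}
Each $z_I$ extends to a coordinate on $\{\Im z_I\geq0\}\cup\{|\Re z_I|>r\}$ for large $r$. These charts cover the end at $B$, with transition maps \eqref{corner}. Form a model end, with coordinates $Z_I$, by omitting the terms $h_v$. It is a punctured neighbourhood of a pole of order $m_B+2$ of $dZ^2$ (see \cite[\S7]{Str}); let $\xi$ be a conformal coordinate there. For $B$ even, continuing $Z_I$ once around the pole shows that the appropriate branch of $dZ$ has residue $\sum\pm\alpha_v$.

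Map the model to the actual end by $z_I=Z_I$ on the upper half-planes, interpolating across horizontal half-strips of fixed width. The Beltrami coefficient of this map, and all its derivatives, decay exponentially in $|Z|\asymp|\xi|^{-m_B/2}$. So it extends smoothly over $\xi=0$, vanishing there to infinite order. Hence the actual end is a punctured disk, with a conformal coordinate $\zeta$ whose Taylor series is an invertible formal power series in $\xi$ alone. Now
\[
q=(dz_I/d\zeta)^2-2\{z_I,\zeta\}.
\]
The last term is $O(\zeta^{-2})$, and the asymptotic expansion of the first is obtained from $dZ^2$ by this formal change of coordinate. So $q$ has the same order and residue as the model. The marked directions are those in which $Z_I$ is real, and $f$ tends to the given values along them.

Conversely, take a meromorphic structure. By \eqref{asym} and Cauchy's estimate, $\log f$ is $C^1$-close to a flat coordinate of $q$ in the sector around each boundary arc. It is therefore a coordinate there, and its image contains a half-plane bounded by a horizontal line. Remove one such half-plane, sufficiently far out, for each boundary arc. What remains near the pole is a union of $m_B$ half-strips, which are corners.
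\end{proof}

Now cut $S$ along disjoint good arcs $a_j$, and suppose that each piece has a polygonal structure realizing its framed representation. The two copies $I,J$ of $a_j$ develop onto circular arcs with the same ends, so we can join them by a lune. Across the lune, $z_I+z_J=2\pi i\,t_j$ for a constant $t_j$, and the angle of the lune is $2\pi\Re t_j$. The result is a polygonal structure with framed monodromy $\hr$. By \eqref{corner}, two corners with parameters $\alpha,\alpha'$ join to form one with parameter $\alpha+t_j+\alpha'$. Hence
\begin{equation}\label{glue}
\theta=\sum_v\alpha_vw(v)+\sum_jt_jw(a_j),
\end{equation}
where $v$ runs over the marked points of the pieces and the weights are those of $S$. The class of $t_j$ modulo $\Z$ is determined, and \emph{any representative with $\Re t_j\geq0$ can be used}.

A triangle with three distinct values is realized by an ideal triangle in a round disk. Normalize each $z_I$ so that the opposite vertex lies at $e^{z_I}=-i$. Then all $\alpha_v$ vanish, by symmetry. If $a_j$ separates two such triangles, their opposite vertices lie at $-i$ and $ie^{2\pi it_j}$. Therefore
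\begin{equation}\label{half}
t_j\in\tfrac12+\N\quad\text{if the two opposite vertices have the same value.}
\end{equation}

\section{Proof of Theorem \ref{thm2}: realizing the exponents}

Fix a non-degenerate $\hr$. In this section we prove:

\begin{prop}\label{main}
If $\hr$ is not exceptional, then $R$ contains every admissible $\theta\in E$.
\end{prop}

\subsection{Framed representation $\longrightarrow$ good decomposition}

A \emph{decomposition} cuts $S$, along disjoint arcs between marked points, into \emph{cells} that are triangles or once-punctured monogons. It is \emph{good} if its arcs are good. An \emph{ear} is a triangle with two consecutive boundary arcs as sides. Since the marked points lie on the boundary, each arc separates two distinct cells. These form a quadrilateral or a punctured bigon, so the arc can be \emph{flipped} to the other diagonal, or to the loop at the other vertex.

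\begin{lem}\label{decomp}
A good decomposition exists.
\end{lem}

\begin{proof}
Take a decomposition with the fewest bad arcs, and suppose it has one. A triangle has $0$, $1$ or $3$ bad sides. Suppose that a triangle has values $a,a,b$ with $a\neq b$, and bad side $e$. The flip of $e$ is bad, so the cell across $e$ is a triangle with the same values, or a monogon whose monodromy fixes $a$ and $b$. Call the union of the two cells a \emph{block}; its outer sides are good. It follows that a triangle with three bad sides could only be adjacent to cells with no good side. This is impossible, since $S$ is connected and the boundary arcs are good. So $S$ consists of blocks and of cells with good sides.

Call one of these pieces \emph{thin} if its marked points take only two values. The thin pieces are the blocks, and the monogons whose monodromy is an involution. Adjacent thin pieces have the same pair of values, so some cell is not thin. As a monogon has only one side, some block is adjacent along an arc $d$ to a cell $C$ that is not thin.

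Let $a,b,e$ be as above for this block, and flip $d$. The new arc is good, and the new triangle containing $e$ has its third value outside $\{a,b\}$. Indeed, this value is the third value of $C$ if $C$ is a triangle. If $C$ is a monogon whose monodromy $\gamma$ takes $a$ to $b$, it is $\gamma^{-1}a$. Flipping $e$ now gives a good arc, contradicting minimality.
\end{proof}

\subsection{Good decomposition $\longrightarrow$ projective structure}

\begin{lem}\label{base}
A punctured monogon with a good boundary arc is realized with the given exponent at its puncture. Proposition \ref{main} holds for the quadrilateral and the punctured bigon.
\end{lem}

\begin{proof}
For the monogon use $q=z^{-1}+(\theta_P^2-1)z^{-2}$. Its boundary arc is good, so its monodromy moves the value of the marked point. A M\"obius map with a chosen fixed point and a chosen non-fixed point is determined up to conjugacy by its multiplier, so we obtain $\hr$.

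For the quadrilateral, a good diagonal gives $\theta=\pm2t$, the sign being that of its ends. If both diagonals are good, we get all of $E$. Otherwise $\hr$ is reducible, and \eqref{half} gives $\eps\theta=1,3,5,\ldots$. These are the admissible values.

For the punctured bigon, Whittaker's equation, with $q=1+\kappa z^{-1}+(\theta_P^2-1)z^{-2}$, has any prescribed $\theta_B$ for suitable $\kappa$. In the basis $v_0,v_1$, the matrix $\tilde\rho(\delta_B)$ has upper left entry $e^{\pi i\theta_B}$ and trace $-2\cos\pi\theta_P$. So the exponents determine its diagonal entries and the product of the other two. If $\hr$ is irreducible, this product is non-zero. The matrix is then determined up to diagonal conjugation, so Whittaker's equation realizes $\hr$.

If $\hr$ is reducible, put $s=\eps_P\theta_P$, which is not a positive integer. Given $N\in\N$, the Laguerre polynomial $L=L_N^{(-s)}$ does not vanish at $0$, and $y=z^{(1-s)/2}e^{-z/2}L$ solves a Whittaker equation. The map $f=\int y^{-2}dz$ has affine monodromy with multiplier $e^{2\pi is}$. It tends to $\infty$ in one marked direction and to a finite value $b$ in the other. If the monodromy fixed $b$, then $df/(f-b)$ would be a rational form without zeros, with a double pole at $\infty$ and a pole at $0$. This is impossible. An affine map with a non-fixed point is determined by its multiplier, so $f$ realizes $\hr$. It has $N$ poles, so $N(\theta)=N$.
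\end{proof}

By Lemmas \ref{decomp} and \ref{base}, $R$ is non-empty. This proves Proposition \ref{main} when there is no even component. It also shows that $N$ is integer-valued on $E$ in the reducible case. When we compare the cosets $E$ of a surface and of its pieces, we use one glued structure as a common origin.

\begin{lem}\label{both}
Suppose that $S$ has exactly one even component $B$, and that some good decomposition has arcs of weights $2e_B$ and $-2e_B$. Then $R=E$.
\end{lem}

\begin{proof}
If $k>1$, some arc joins $B$ to an odd component, and has weight $\pm e_B$. So in all cases the non-negative integer combinations of the weights fill $\Lambda$. Apply \eqref{glue}.
\end{proof}

\subsection{The induction}

We prove Proposition \ref{main} by induction on the number $6g-6+3k+2p+m$ of arcs in a decomposition. Assume it for all surfaces smaller than $S$ in this sense. The next lemma allows exceptional pieces.

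\begin{lem}\label{line}
Let $S'$ be a smaller non-degenerate surface, $B$ an even component of it, and $\theta\in E(S')$. Let $\eps=\eps_B$ if $S'$ is reducible, and let $\eps$ be either sign otherwise. Then $\theta+2n\eps e_B\in R(S')$ for all large integers $n$.
\end{lem}

\begin{proof}
We may assume that $S'$ is exceptional. Suppose first that it is not the torus, and let $x_0\in B$ have sign $\eps$. The arc $x_0x_2$ is good, has weight $2\eps e_B$, and cuts off an ear. The complement is non-degenerate: this is clear in (E1), and in (E2) and (E3) the orbit of $x_0$ has at least three points. It has an odd component, so it is irreducible. It is not exceptional, because if it has type $(2,1)$ then its monodromy has order two. So the complement realizes the coordinates of $\theta$ other than $\theta_B$, and \eqref{glue} gives the claim. For $S'$ of type $(2,1)$, where $\Lambda=\Z e_B$, we also use an arc of weight $\eps e_B$ from $x_0$ to the odd component; any good decomposition of the complement contains one.

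The torus is glued from the hexagon along arcs of weight zero, so the claim for it follows from that for the hexagon.
\end{proof}

We also use the following observation. Suppose that all components of $S$ are even, and that $S$ is cut along arcs whose ends have opposite signs. Suppose that the pieces are reducible, and that the new boundary components, with their inherited signs, all have the same $\eps$. Then the fixed points agree across the arcs, so $\hr$ is reducible. Since $m/2-\chi$ is additive under cutting,
\begin{equation}\label{add}
N(\theta)\text{ is the sum of the values of }N\text{ on the pieces.}
\end{equation}

\subsection{One boundary component}

Let $k=1$ with $m$ even. By Lemma \ref{base} we may assume that $S$ is neither a quadrilateral nor a punctured bigon.

\subsubsection{Some good decomposition has an arc $e$ of weight zero}
Cut along $e$. We get two even boundary components, with inherited signs, and \eqref{glue} reads $\theta=\theta'+\theta''$. Each piece contains a triangle of the decomposition, so it is non-degenerate.

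Suppose there are two pieces. By Lemma \ref{line}, $R=E$ unless both are reducible with the same $\eps$. In that case neither is exceptional, and we conclude by induction and \eqref{add}.

Suppose there is one piece $S'$, and that it is not exceptional. For admissible $\theta$, the line $\theta'+\theta''=\theta$ contains an admissible point of $E(S')$. This is clear if $S'$ is irreducible, or reducible with $\eps'\neq\eps''$; otherwise it follows from \eqref{add}. Again induction applies.

Suppose that $S'$ is exceptional of type $(4,2)$ or $(2,2;1)$. Cut an ear off each boundary component, along arcs of opposite weights in $S$. The complement is non-degenerate, since its monodromy permutes the three values cyclically. Lemmas \ref{decomp} and \ref{both} give $R=E$.

Finally let $S'$ be the annulus \eqref{ann}. Since $\hr$ is not exceptional, the two copies of $e$ are not opposite sides of the hexagon. So $x_0$ and $y_0$ have the same sign in $S$, say positive. If $x_1\neq x_3$, cut off ears along $x_0x_2$ and $y_1y_3$. The complement has the distinct values $x_0,x_2,y_1$, so Lemma \ref{both} applies again. If $x_1=x_3$, then $\hr$ is reducible and the admissible exponents are $2,4,6,\ldots$. The arcs $e$, $x_0x_2$, $x_0y_1$, $x_0y_2$, $x_0y_3$ form a good decomposition of $S$. Only $x_0x_2$ and $x_0y_2$ have non-zero weight, and \eqref{half} applies to both. So $\theta=2t+2t'$ takes all these values.

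\subsubsection{No good decomposition has an arc of weight zero}
By Lemma \ref{both}, we may assume:
\begin{itemize}
\item[$(*)$] in each good decomposition, all ends of all interior arcs have the same sign.
\end{itemize}
We show that $\hr$ is then exceptional. Take a good decomposition, with positive ends say. A negative point $x_1$ is the tip of an ear $\Delta_0=(x_0,x_1,x_2)$; call its values $a,b,c$. Since $S$ is not a quadrilateral or punctured bigon, the adjacent cell is a triangle $\Delta=(x_0,x_2,y)$ with $y$ positive. The value of $y$ is $b$, for otherwise flipping $x_0x_2$ would violate $(*)$. Let $C_1$ and $C_2$ be the cells across $x_0y$ and $yx_2$. We claim:
\begin{itemize}
\item[(i)] if $C_1$ is a triangle, its far vertex has value $c$; if it is a monogon, the monodromy $\gamma_1$ taking $x_0$ to $y$ maps $a\mapsto b\mapsto c$;
\item[(ii)] if $C_2$ is a triangle, its far vertex has value $a$; if it is a monogon, the monodromy $\gamma_2$ taking $y$ to $x_2$ maps $a\mapsto b\mapsto c$.
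\end{itemize}
If the far vertex of $C_1$ had another value, we could join it to $x_1$ and $x_2$ in the pentagon $\Delta_0\cup\Delta\cup C_1$, violating $(*)$. If $C_1$ is a monogon, this union is a punctured triangle, whose boundary values are
\[
(u_0,\ldots,u_5)=(a,\ b,\ c,\ b,\ \gamma_1b,\ \gamma_1c).
\]
If $\gamma_1b\neq c$, the good arcs $u_1u_4$ and $u_2u_4$ violate $(*)$. This proves (i), and (ii) is its mirror image.

Let $\Sigma$ be the surface obtained by gluing $\Delta_0,\Delta,C_1,C_2$ along the sides of $\Delta$. If $C_1,C_2$ are distinct triangles, $\Sigma$ is the cyclic hexagon. If $C_1=C_2$, it is an annulus of type $(2,1)$. This annulus is cyclic, because adjacent triangles carry the same three values in opposite cyclic orders.

Otherwise we may assume by symmetry that $C_1$ is a monogon. Decompose the punctured triangle afresh by the good arcs $u_2u_5$ and $u_3u_5$. The new ear has values $b,c,\gamma_1c$, and $C_2$ now plays the role of $C_1$. Apply (i) to it and compare with (ii). If $C_2$ is a triangle, we get $\gamma_1c=a$, so $\Sigma$ is cyclic of type $(4;1)$. If $C_2$ is a monogon, then $\gamma_2$ agrees with $\gamma_1$ at $a,b,c$, so $\Sigma$ is as in (E2).

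Now twist a collar of the boundary component of $\Sigma$ containing $x_1$, moving each marked point forward by one step, or by three steps if $\Sigma$ is the annulus. For the disks this applies one M\"obius map to all values, and for the annulus it changes no value. We thus get a good decomposition of $\Sigma$ with an arc ending at $x_1$. By $(*)$, no side of $\Sigma$ is an interior arc of $S$. Hence $S=\Sigma$, and $\hr$ is exceptional.

\subsection{Several boundary components}

Let $k\geq2$, and let $B$ be an even component.

\begin{lem}\label{merge}
Let $r\in\{2,3\}$. Let $Q\subset S$ be a $2r$-gon whose alternate sides are boundary arcs of distinct components $B_1=B,B_2,\ldots,B_r$. Suppose that $Q$ and its complement $S'$ are non-degenerate, and that $Q$ is irreducible if $r=3$. Then $R$ contains every admissible $\theta$.
\end{lem}

\begin{proof}
The surface $S'$ is connected, and the $B_i$ merge into one component $D$ with $m_D=\sum m_{B_i}$. Choose signs so that the side of $Q$ on each even $B_i$ starts at a positive point. Write $e_i=e_{B_i}$, with $e_i=0$ if $B_i$ is odd. The other sides of $Q$ have weights $e_{i+1}-e_i$. These add up to zero, so by \eqref{glue} it suffices to realize $\theta$ modulo the group they generate.

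If some $B_i$ is odd, this group contains every $e_i$, and we need only match the exponents of the other components. If $D$ is even, Lemma \ref{line} does this. If $D$ is odd, then $m_D\geq3$, so $S'$ is irreducible and not exceptional, and induction does it.

If all $B_i$ are even, we must also match $\sum\theta_{B_i}=\theta_Q+\theta_D$. Lemma \ref{line}, applied to $Q$ and to $S'$ with opposite signs, does this unless both are reducible with the same $\eps$. In that case $r=2$, and $S'$ is not exceptional because it is reducible with $m_D\geq4$. Choose $\theta_Q$ with $N(\theta_Q)=0$, and use \eqref{add} and induction.
\end{proof}

\subsubsection{Finding a quadrilateral}

\begin{lem}\label{band}
If $\hr$ is neither cyclic nor the annulus \eqref{ann}, there is a quadrilateral as in Lemma \ref{merge}.
\end{lem}

\begin{proof}
Let $\pi$ be a simple path from $B$ to another component $C$. A lift of $\pi$ joins lifts of $B$ and $C$; call their marked points $y_j$ and $x_i$ respectively. Sliding the ends of $\pi$ and thickening it gives a quadrilateral $Q_{ij}=(x_i,x_{i+1},y_j,y_{j+1})$ for all $i,j\in\Z$. It is degenerate exactly when
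\[
x_{i+1}=y_j,\qquad\text{or}\qquad y_{j+1}=x_i,\qquad\text{or}\qquad(x_i,x_{i+1})=(y_j,y_{j+1}).
\]
Consequently:
\begin{itemize}
\item[$(\dagger)$] if $Q_{ij}$ and $Q_{i,j+1}$ are degenerate, and $(y_j,y_{j+1},y_{j+2})=(a,b,c)$, then $(x_i,x_{i+1})$ is one of $(a,b)$, $(b,c)$, $(c,a)$.
\end{itemize}

If all $Q_{ij}$ are degenerate, then by $(\dagger)$ and symmetry the two sequences run through the same cycle, of length two or three. Suppose this happens for every $\pi$. Finitely many disjoint such paths cut $S$ into disks with at most one puncture, so their lifts connect all lifts of boundary components. Then $\hr$ is degenerate or cyclic, contrary to assumption.

So choose $\pi$ with some non-degenerate $Q_{ij}$. Assume that the lemma fails, so that the complement of every non-degenerate $Q_{ij}$ has only two values.

\smallskip
\textit{Step 1: $m_B=2$, the monodromy $M$ along $B$ is an involution, and $(y_j,y_{j+1})=(Mx_i,Mx_{i+1})$ whenever $Q_{ij}$ is non-degenerate.}

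Take $i=j=0$. Each of the sequences $y_{1-m_B},\ldots,y_0,x_1$ and $x_0,y_1,\ldots,y_{m_B}$ lies along a lift of the boundary of the complement. Hence $y_{-1}=x_1$ and $y_2=x_0$. Either $x_0\neq y_0$ or $x_1\neq y_1$, and by mirror symmetry we may assume the former. The complement of $Q_{0,-2}$ has the three distinct consecutive values $x_0,y_{-1},y_0$. So $Q_{0,-2}$ is degenerate, which forces $y_{-2}=x_0$. Thus $y_{-2}=y_2\neq y_0$. The first sequence above takes only two values, so $m_B=2$. Then $M$ exchanges $y_0$ and $y_2$, and the assertions follow.

\smallskip
\textit{Step 2: $S$ has type $(2,2)$, and $\rho$ is trivial on $S\setminus\pi$.}

By Step 1, the $y_j$ run through a cycle $a,b,c,d$ with $c=Ma\neq a$ and $d=Mb$. The lists given by $(\dagger)$ for $(a,b,c)$ and for $(c,d,a)$ are disjoint. So for each $i$ some $Q_{ij}$ is non-degenerate, and by Step 1 each $(x_i,x_{i+1})$ is an edge of this cycle. Choose $i$ with $x_i\in\{a,c\}$; then $x_{i+1}=Mx_{i-1}$.

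Consider the lift of the complement of $Q_{ij}$ adjacent to the side $x_{i+1}y_j$. For non-degenerate $Q_{ij}$, its pair of values is $\{x_{i+1},Mx_i\}$. With $i-1$ in place of $i$, the pair is $\{x_i,x_{i+1}\}$. These two lifts differ only in collars of $B$ and $C$, so they have the same monodromy group. That group preserves two pairs with exactly one common point, and is therefore trivial. In particular $p=0$. There is no third boundary component, since its values would lie in both pairs.

The complement has two values and trivial monodromy, so $m_B+m_C$ is even. Step 1 therefore applies to $C$ as well. So $m_C=2$, and the monodromy along $C$ is also $M$.

\smallskip
If $g=0$, renumbering gives \eqref{ann}, which is excluded. If $g\geq1$, choose another simple path $\pi'$ from $B$ to $C$ such that some loop disjoint from $\pi'$ crosses $\pi$ once. This loop has monodromy $M$. Both sequences attached to $\pi'$ still run through $a,b,c,d$, so $\pi'$ carries a non-degenerate quadrilateral. This contradicts Step 2 for $\pi'$.
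\end{proof}

\subsubsection{The cyclic case}
It remains to treat a cyclic $\hr$ with $k\geq2$. Identify the three values with $\Z/3$, so that each boundary arc increases the value by $1$. Ears and loops around punctures are then always good. A piece with good sides that contains an uncut boundary component is non-degenerate.

If $k\geq3$, thicken a tripod joining $B$ to two other components. After sliding its ends we obtain a cyclic hexagon $Q$. Along the merged boundary of the complement, the old arcs increase the value by $1$ and the three new arcs decrease it by $1$. If the complement has only two values, these steps alternate, there is no other boundary component, and the monodromy is trivial. So Lemma \ref{merge} applies unless $S$ has type $(2,2,2)$.

Now let $k=2$, or let $S$ have type $(2,2,2)$. In each of the following situations, an even component $B$ carries disjoint good arcs of weights $2e_B$ and $-2e_B$.
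\begin{itemize}
\item If $m_B\geq6$, cut off ears along $x_0x_2$ and $x_3x_5$.
\item If $p\geq2$, cut off punctured monogons at $x_0$ and $x_1$.
\item If $m_B=4$ and $p=1$, cut off an ear along $x_0x_2$ and a punctured monogon at $x_3$.
\item If $g\geq1$ and $m_B\in\{2,4\}$, the monodromy along $B$ is non-trivial. Of two non-separating curves that bound a pair of pants with $B$, one has non-trivial monodromy. It gives a good non-separating loop at $x_0$. Cutting along this loop creates a boundary component with one marked point. Encircle that component by a loop at $x_1$. This loop is good and cuts off a non-degenerate annulus.
\end{itemize}
In each case the other boundary components lie in a single non-degenerate piece, in which $B$ is replaced by an even component. If $S$ has an odd component, Lemma \ref{both} gives $R=E$. If not, Lemma \ref{line} matches all exponents except $\theta_B$, and the two arcs change $\theta_B$ by any even integer. So again $R=E$.

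If none of these situations occurs, then $g=0$. Since type $(2,2,2)$ is then exceptional, $k=2$, and each even component $B$ has $(m_B,p)=(2,0)$, $(4,0)$ or $(2,1)$. Suppose that the other component $C$ is odd, and that $m_C\geq3$ or $p=1$. Cut off an ear or a punctured monogon at $C$. This makes $C$ even, and Lemma \ref{line} applied to it realizes any compatible $\theta_B$.

Otherwise, either $S$ has type $(2,2;1)$, or $p=0$ and $m_C\in\{1,2,4\}$. In the latter case $m_B+m_C\equiv0\pmod 3$, so the type is $(2,1)$ or $(4,2)$. All of these are exceptional. This completes the proof of Proposition \ref{main}. \qed

\section{The exceptional representations, and the proof of Theorem \ref{thm1}}

We now show that each exceptional representation misses some admissible exponent, and we compute $R$ for the torus and the pair of pants.

\subsection{Exceptions caused by an involution}

The two decompositions of the cyclic hexagon with three ears give $\theta=\pm3,\pm5,\ldots$, by \eqref{half}. Give the annulus and torus of (E1) the signs inherited from the hexagon. For the torus, $E$ is then the set of odd integers, and $R$ contains all of them except possibly $\pm1$. For the annulus, $\theta_1+\theta_2$ is odd on $E$. The line $\theta_1+\theta_2=1$ contains admissible points, since $\eps_1=-\eps_2$ in the reducible case.

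In (E2), we may give both punctures the same value and the same exponent, which we take to be $0$ if $\gamma$ is parabolic. Lift both generators to the same $\tilde\gamma$, and take $v_j=\tilde\gamma^jv_0$. Then $\mu_B=1$, so $E$ is again the set of odd integers.

\begin{lem}\label{inv}
In these three cases no structure has $\sum_B\theta_B=\pm1$.
\end{lem}

\begin{proof}
Suppose that $f$ is the developing map of such a structure. All its irregular poles have order four. We first find a holomorphic involution $\iota$ that preserves the leading terms of $q$ at these poles, preserves $\hr$, and reverses all signs.

In (E1) the half-turn of the hexagon preserves $\hr$, because the gluing maps are involutions, and it reverses the signs. On the torus, let $\iota$ be the elliptic involution fixing the pole. Both $\iota$ and the half-turn act by $-1$ on homology and exchange the marked points, so they differ by a power of the boundary twist. That twist is central and of infinite order, and both maps are involutions, so the power is zero. On the annulus, $q=A^2z^{-4}+\cdots+A'^2$, and one of the two maps $z\mapsto\pm A/(A'z)$ represents the half-turn. In (E2), place the punctures at $\pm1$ and the pole at $\infty$, and let $\iota(z)=-z$. This preserves $\rho$, and acts on the values by $\gamma$.

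Pulling back by $\iota$ gives a developing map $\hat f$ with the same framed monodromy and with exponents $\hat\theta_B=-\theta_{\iota B}\neq\theta_B$. The quadratic differential
\[
\psi=\frac{df\,d\hat f}{(f-\hat f)^2}
\]
is single-valued, and has no zeros away from the singularities. At $B$, formula \eqref{asym} gives $\hat f/f\sim\mathrm{const}\cdot\zeta^{\hat\theta_B-\theta_B}$ in each sector. So $\psi$ is meromorphic there, of order $-4+|\theta_B-\hat\theta_B|$. At a puncture the two exponents agree, and the normal forms of \S2.2 show that $\psi$ has order at most $-2$. The degree of $\psi$ is therefore at most $-2$ on the torus, and at most $-6$ in the two cases of genus zero. But it equals $4g-4$.
\end{proof}

\subsection{The cyclic exceptions}

Let $\hr$ be the cyclic hexagon or as in (E3). If there is a puncture, choose its exponent to be $\pm\frac13$.

\begin{lem}\label{tile}
The set $R$ consists of the vectors $\sum_at_aw(a)$, where $a$ runs over the arcs of some good decomposition and all $t_a\in\frac12+\N$.
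\end{lem}

\begin{proof}
Normalize the three values to be the cube roots of unity, so that $\rho$ acts by rotations. Realize the monogon, if there is one, as the quotient of an ideal triangle by its rotation of order three. Then \eqref{glue} and \eqref{half} give the stated vectors.

Conversely, take any structure. By Proposition \ref{poly}, the developing map has no asymptotic values at the irregular poles other than these three. So the preimage of the unit circle cuts the surface into tiles, each a hemisphere with three vertices, except that the puncture lies in the quotient of a hemisphere. All but finitely many tiles lie in the infinite lunes.

A vertex of a tile is either a marked point, or an ordinary point at which exactly two tiles meet. In the second case these two tiles share two sides. They cannot share the third, so they form a lune of angle $2\pi$ between marked points. The punctured tile has only one side, so its vertex is a marked point. The lunes of angle $2\pi$ form chains. The infinite chains correspond to the boundary arcs, and the finite ones join the remaining tiles. Each remaining tile is an ideal triangle, or its quotient, with a lune of angle $\pi/2$ on each side. So the structure is one of those just constructed.
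\end{proof}

Colour a cell of a good decomposition \emph{black} if its values occur in the same cyclic order as along $\partial S$, and \emph{white} otherwise. Boundary arcs lie on black cells, and each interior arc separates cells of different colours. Counting sides modulo $3$ shows that the monogon, if present, is black. Thus Lemma \ref{tile} reads
\begin{equation}\label{white}
\theta=\theta^0+\sum_an_aw(a),\qquad n_a\in\N,
\end{equation}
where $\theta^0$ is the sum of the weights of all corners of white triangles, and $a$ runs over their sides.

There are $m+2k+p-4$ triangles, and the black ones outnumber the white ones by $(m-p)/3$. The black triangles carry all $m$ boundary arcs, so at least $(m-p)/3-k+2$ of them are ears. For the types $(6)$, $(2,1)$, $(4,2)$, $(2,2,2)$, $(4;1)$, $(2,2;1)$, this number is $3,1,2,1,2,1$ respectively. In each case, some even component $B$ has all its boundary arcs on ears. All interior arcs then meet $B$ at points of one sign, and \eqref{white} gives $|\theta_B|\geq2$. But $E$ is a coset of $\Lambda$ consisting of integer vectors, so it contains a vector with all $|\theta_B|\leq1$. This vector is admissible and is not realized.

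\begin{prop}\label{pants}
For a cyclic $\hr$ of genus zero and type $(2,2,2)$, the set $E$ consists of the integer vectors with odd sum, and $R=\{\theta\in E:\theta_1^2+\theta_2^2+\theta_3^2\geq17\}$.
\end{prop}

\begin{proof}
Any two such representations differ by twists of the boundary collars. A twist by four steps shifts the values and preserves the signs, while a twist by three steps preserves the values and reverses the signs. So $R$ does not depend on $\hr$, and is invariant under permutations and sign changes of the coordinates. Moreover, every triangulation coloured as above defines a cyclic representation, by assigning values one triangle at a time. It thus suffices to list the coloured triangulations.

There are three white and five black triangles. Let $l$ be the number of ears. Then $6-2l$ black triangles have one boundary side, and $l-1$ have none. No white triangle meets two ears, since they would lie on the same boundary component. Deleting the ears from the dual graph therefore leaves a subdivided theta graph or dumbbell, with alternating colours. Of its two trivalent vertices, $l-1$ are black. Each bivalent vertex \emph{points} to a boundary component: through its ear if it is white, and through its boundary side if it is black. Each component is pointed to by exactly one white vertex or by exactly two black ones. Along a component, the sign of the white corners changes exactly at the black vertices pointing to it. A loop of a dumbbell cannot carry just a single black bivalent vertex, since the component inside it has two boundary arcs.

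If $l=1$, the last remark excludes the dumbbell. Let the white bivalent vertex point to $B_1$ and lie on the edge between $B_1$ and $B_2$. The two black vertices on this edge must point to $B_2$, and the other two to $B_3$.

If $l=2$, let the white bivalent vertices $W_1,W_2$ point to $B_1,B_2$; both black ones point to $B_3$. In a theta graph, the edge carrying $W_i$ also carries a black bivalent vertex, so it lies between $B_i$ and $B_3$. In a dumbbell, each loop carries some $W_i$. The loop at the black trivalent vertex carries only $W_1$, say, pointing inwards. The other loop carries $W_2$ and both black bivalent vertices, and $W_2$ may point inwards or outwards.

If $l=3$, each edge carries one white vertex, and there is one pattern for each graph.

Up to symmetry we obtain six patterns. The table lists the corner weights of their white triangles, and inequalities that follow from \eqref{white}.
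\[
\begin{array}{c|l|c|l}
l&\text{white triangles}&\theta^0&\text{inequalities}\\ \hline
1&(e_1,e_1,-e_2),\ (e_1,e_2,e_3),\ (e_1,e_2,-e_3)&(4,1,0)&\theta_1\geq4\\
2&(e_1,e_1,e_3),\ (e_2,e_2,e_3),\ (e_1,e_2,-e_3)&(3,3,1)&\theta_1,\theta_2\geq3\\
2&(e_1,e_1,e_3),\ (e_2,e_2,-e_3),\ (e_2,e_3,e_3)&(2,3,2)&\theta_1\geq2,\ \theta_2+\theta_3\geq5\\
2&(e_1,e_1,e_2),\ (e_2,e_2,-e_3),\ (e_2,e_2,e_3)&(2,5,0)&\theta_2\geq5\\
3&(e_1,e_1,e_2),\ (e_2,e_2,e_3),\ (e_3,e_3,e_1)&(3,3,3)&\theta_1,\theta_2\geq3\\
3&(e_1,e_1,e_3),\ (e_2,e_2,e_3),\ (e_3,e_3,e_3)&(2,2,5)&\theta_3\geq5
\end{array}
\]
So the coordinate sum is odd, and in every row $\sum\theta_i^2\geq17$.

Conversely, let $\theta_1\geq\theta_2\geq\theta_3\geq0$ be integers with odd sum and $\sum\theta_i^2\geq17$. If $\theta_1\leq3$, then $\theta$ is $(3,2,2)$, $(3,3,1)$ or $(3,3,3)$, and these occur in the table up to order. If $\theta_1\geq4$, then $\theta_1+\theta_2-\theta_3\geq5$ by parity. Hence $\theta-(4,1,0)$ is a non-negative integer combination of the weights $e_1-e_2$ and $e_2\pm e_3$ of the first row.
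\end{proof}

\subsection{Concluding the proofs}

Admissibility is necessary by Lemma \ref{nec}. It is sufficient for non-exceptional representations by Proposition \ref{main}, and it is not sufficient for any exceptional one by \S4.1 and \S4.2. This proves Theorem \ref{thm2}.

In the setting of Theorem \ref{thm1}, non-degeneracy is necessary by the Remark in \S2.2. The only exceptional representations with $p=0$ and $\chi<0$ are the torus of (E1) and the cyclic pair of pants. For these, \S4.1 and Proposition \ref{pants} show that the missing exponents are exactly those in (a) and (b). This proves Theorem \ref{thm1}. \qed

\begin{thebibliography}{GKM00}

\bibitem[AB20]{AB}
D.~Allegretti and T.~Bridgeland, \emph{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6321--6367.

\bibitem[DL20]{DL}
K.~Diarra and F.~Loray, \emph{Classification of algebraic solutions of irregular Garnier systems}, Compos. Math. \textbf{156} (2020), 881--907.

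\bibitem[FaG]{FaG}
G.~Faraco and S.~Gupta, \emph{Monodromy of Schwarzian equations with regular singularities}, arXiv:2109.04044.

\bibitem[FG06]{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[GKM00]{GKM}
D.~Gallo, M.~Kapovich and A.~Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. (2) \textbf{151} (2000), 625--704.

\bibitem[GG]{GG}
S.~Ghosh and S.~Gupta, \emph{Meromorphic projective structures: signed spaces, grafting and monodromy}, arXiv:2311.14299.

\bibitem[Gup]{Gup}
S.~Gupta, \emph{Monodromy groups of $\cp$-structures on punctured surfaces}, arXiv:1909.10771.

\bibitem[GM1]{GM1}
S.~Gupta and M.~Mj, \emph{Meromorphic projective structures, grafting and the monodromy map}, arXiv:1904.03804.

\bibitem[GM2]{GM2}
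S.~Gupta and M.~Mj, \emph{Monodromy representations of meromorphic projective structures}, arXiv:1905.10132.

\bibitem[LF1]{LF1}
T.~Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, arXiv:2103.11451.

\bibitem[LF2]{LF2}
T.~Le Fils, \emph{Pentagon representations and complex projective structures on closed surfaces}, arXiv:1911.04181.

\bibitem[Nas]{Nas}
G.~Nascimento, \emph{Monodromies of projective structures on surface of finite-type}, arXiv:2105.07084.

\bibitem[Nev32]{Nev}
R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. \textbf{58} (1932), 295--373.

\bibitem[S\'er]{Ser}
T.~S\'erandour, \emph{Meromorphic projective structures, opers and monodromy}, arXiv:2309.02203.

\bibitem[Sib75]{Sib}
Y.~Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a polynomial coefficient}, North-Holland Mathematics Studies, vol.~18, North-Holland, Amsterdam, 1975.

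\bibitem[Str84]{Str}
K.~Strebel, \emph{Quadratic differentials}, Springer-Verlag, Berlin, 1984.

\end{thebibliography}
\end{document}
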